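# A short proof of the geodesic basis theorem for the Hecke algebras of G(de,e,n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neaime proved that certain geodesic normal forms give bases of the Hecke algebras of $G(e,e,n)$ and $G(d,1,n)$. We replace his two case analyses by one short argument. It also applies to all the groups $G(de,e,n)$, a case he left open. We add direct proofs of geodesicity and linear independence, so that the only result assumed is the standard basis of an Iwahori–Hecke algebra.

## 1. Introduction

### Previous results

The Hecke algebra of $G(de,e,n)$ is free of rank $|G(de,e,n)|$, by work of Ariki–Koike [AK], Broué–Malle [BrM] and Ariki [Ar]. This is the Broué–Malle–Rouquier (BMR) freeness theorem for the infinite series; see [CCPP, §2.2] for a recent account. For $G(d,1,n)$, Bremke and Malle [BM] obtained bases of reduced words. Ogievetsky and Poulain d'Andecy [OP] gave another inductive basis for that group and proved freeness without representation theory.

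Neaime [N1, N2] constructed geodesic normal forms for $G(de,e,n)$ in the generators of Corran–Picantin [CP] and Corran–Lee–Lee [CLL]. His main result [N2, Theorems 5.1 and 6.1] is that they give bases of the Hecke algebras of $G(e,e,n)$ and $G(d,1,n)$. For $G(e,e,n)$ with general $e$, his is the only proof I know.

He proves spanning by multiplying normal forms on the left by a generator, in 28 lemmas and propositions. For independence he quotes the criterion that $|W|$ elements spanning the Hecke algebra of $W$ form a basis [Ma, Proposition 2.3(i)]. At the end of [N2, §5] he asks whether the result extends to all $G(de,e,n)$.

### Definitions

Fix $d,e\ge1$ and $n\ge2$, and put $m=de$. Let $R$ be a commutative ring with elements $a,q,b_1,\dots,b_d$, where $q$ and $b_d$ are units. Put
$$f(X)=X^d-b_1X^{d-1}-\dots-b_d .$$
Let $H$ be the $R$-algebra with generators $z$, $t_k$ $(k\in\mathbb Z)$, $s_3,\dots,s_n$ and the following relations.

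* **(R1)** For each $k$, the sequence $t_k,s_3,\dots,s_n$ satisfies the *type A Hecke relations*: $ghg=hgh$ for adjacent terms, $gh=hg$ for non-adjacent terms, and $g^2=ag+q$ for every term.
* **(R2)** The product $t_kt_{k-1}$ is independent of $k$.
* **(R3)** $t_kz=zt_{k+e}$ for all $k$, $s_jz=zs_j$ for $j\ge3$, and $f(z)=0$.

Each generator has an inverse that is a polynomial in that generator. We write $s_2=t_0$.

For $R=\mathbb Z[a,b_1,\dots,b_{d-1}]$ and $q=b_d=1$, this is the algebra $H(de,e,n)$ of [N2, §4]. (For $n=2$ and $e$ even there is also a version with an extra parameter, treated in §5.) Neaime's two cases are the following.

* If $d=1$, then $z=1$ and (R3) says that $t_{k+e}=t_k$. This is the presentation of $H(e,e,n)$.
* If $e=1$, then $t_k=z^{-k}s_2z^k$, and (R2) says that $z$ commutes with $s_2zs_2$. The relations (R1) are conjugates of those for $k=0$. This is the usual presentation of $H(d,1,n)$.

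Let $\zeta=\exp(2\pi\sqrt{-1}/m)$. The group $W=G(de,e,n)$ consists of the $n\times n$ monomial matrices whose nonzero entries are powers of $\zeta$ and have as product a power of $\zeta^e$. In $W$, the letter $s_j$ denotes the matrix of the transposition $(j-1,j)$, and
$$z=\theta^e,\qquad t_k=\theta^{-k}s_2\theta^k,\qquad\text{where }\theta=\operatorname{diag}(\zeta,1,\dots,1).$$

Put $\Lambda_1=\{1,z,\dots,z^{d-1}\}$. For $2\le i\le n$, let $\Lambda_i$ consist of the words
$$\lambda_i(0,j)=s_is_{i-1}\cdots s_{j+1},\qquad
\lambda_i(k,j)=(s_i\cdots s_3)\,t_k\,(s_2\cdots s_j)\quad(0<k<m),$$
where $1\le j\le i$ and empty products are $1$.

When $e=1$, let $\Lambda_1'=\Lambda_1$, and obtain $\Lambda_i'$ from $\Lambda_i$ by replacing $t_k$ with $s_2z^k$. Neaime's normal forms are the words in
$$\Lambda=\Lambda_1\Lambda_2\cdots\Lambda_n,\qquad\text{and, for }G(d,1,n),\qquad \Lambda'=\Lambda'_1\Lambda'_2\cdots\Lambda'_n .$$

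**Theorem.**

1. *The words in $\Lambda$ form an $R$-basis of $H$.*
2. *They represent each element of $W$ exactly once. Each is a shortest positive word in the letters $z,t_k,s_j$ for the element it represents.*
3. *If $e=1$, both statements hold for $\Lambda'$, with the alphabet $z,s_2,\dots,s_n$.*

### What is new

The main contribution is the spanning argument in §2. For each $l$ we write down a submodule that is visibly stable under right multiplication by $t_l,s_3,\dots,s_n$. One identity shows that it does not depend on $l$, and it follows that it is a right ideal. No products of normal forms are computed, and ranks two and three need no separate treatment.

Since $|\Lambda|=d\,m^{n-1}n!=|W|$, **§2 alone proves both of Neaime's basis theorems** if one quotes the criterion that he quotes. Sections 3 and 4 reprove geodesicity and remove the need for that criterion.

The case $d,e>1$ of statement 1 answers Neaime's question and is, to my knowledge, new. Freeness itself is not new.

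## 2. Spanning

A product of submodules means the span of the products of their elements. Angle brackets denote the unital subalgebra generated. We first recall the usual coset decomposition in type A.

**Lemma 1.** *If $g_1,\dots,g_r$ satisfy the type A Hecke relations and $p_j=g_1\cdots g_j$, then*
$$p_jg_h=g_{h+1}p_j\quad(h<j),\qquad
\langle g_1,\dots,g_r\rangle=\sum_{j=0}^r\langle g_2,\dots,g_r\rangle\,p_j .$$

*Proof.* The product $p_jg_h$ equals $g_{h+1}p_j$, $ap_j+qp_{j-1}$, $p_{j+1}$ or $g_hp_j$, according as $h<j$, $h=j$, $h=j+1$ or $h>j+1$. So the sum is a right ideal containing $1$. ∎

Put $H_1=\langle z\rangle$. For $i\ge2$ put $H_i=\langle z,\ t_k\ (k\in\mathbb Z),\ s_3,\dots,s_i\rangle$, so that $H_n=H$.

**Proposition 2.** *For $2\le i\le n$ we have $H_i=\sum_{\lambda\in\Lambda_i}H_{i-1}\lambda$.*

*Proof.* Put
$$K=H_{i-1},\qquad B=\langle s_3,\dots,s_i\rangle,\qquad A_l=\langle t_l,s_3,\dots,s_i\rangle,$$
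$$c_k=s_i\cdots s_3t_k,\qquad U=\sum_{k\in\mathbb Z}Kc_k .$$
Lemma 1 for the sequence $s_i,\dots,s_3,t_k$ gives $c_kB\subseteq Kc_k$, so $UB=U$. For the sequence $t_l,s_3,\dots,s_i$ it gives $A_l=B+Bt_lB$. Hence
$$UA_l=(U+Ut_l)B. \tag{1}$$

*Step 1: $H_i=UA_0$.* Relation (R2) can be written $t_k^{-1}t_l=t_{k-1}t_{l-1}^{-1}$. Since $qt_k^{-1}=t_k-a$, this gives the identity
$$t_kt_l=t_{k-1}t_{l-1}+a(t_l-t_{k-1}), \tag{2}$$
which also appears in [N2]. Multiplying (2) on the left by $s_i\cdots s_3$ shows that $U+Ut_l=U+Ut_{l-1}$. By (1), the module $M=UA_l$ is therefore independent of $l$.

Thus $M$ is stable under right multiplication by every $A_l$. By (R3), $c_kz=zc_{k+e}$ and $A_lz=zA_{l+e}$, so $Mz\subseteq M$ as well. Hence $M$ is a right ideal of $H_i$. It contains the unit $c_0$, so $M=H_i$.

*Step 2: $U=\sum_{k=0}^{m-1}Kc_k$.* We have
$$0=c_kf(z)=z^dc_{k+m}-b_1z^{d-1}c_{k+m-e}-\dots-b_dc_k .$$
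The two extreme coefficients are units of $K$. So any $m$ consecutive elements $c_k$ generate the same left $K$-module, which must be $U$.

*Step 3.* We now have $H_i=\sum_{k=0}^{m-1}Kc_kA_0$. Lemma 1 for $s_2,\dots,s_i$, together with $c_kB\subseteq Kc_k$, gives
$$Kc_kA_0=\sum_{j=1}^iKc_ks_2\cdots s_j=\sum_{j=1}^iK\lambda_i(k,j)\qquad(0<k<m).$$
Since $c_0\in A_0$, Lemma 1 for $s_i,\dots,s_2$ gives
$$Kc_0A_0\subseteq KA_0=\sum_{j=1}^iK\lambda_i(0,j).\qquad∎$$

By (R3), $\Lambda_1$ spans $H_1$. By Proposition 2 and induction, **$\Lambda$ spans $H$**.

If $e=1$, then $s_i\cdots s_2z^ks_2\cdots s_j=z^k\lambda_i(k,j)$ for $0<k<m$, and $z^k$ is a unit of $H_{i-1}$. So Proposition 2 holds for $\Lambda_i'$ too, and **$\Lambda'$ spans $H$**.

## 3. The normal forms are geodesic

In this section words are evaluated in $W$, and "entry" means nonzero entry. Unless the two are distinguished, everything applies to both $\Lambda$ and $\Lambda'$.

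Let $W_i$ be the subgroup of matrices whose last $n-i$ rows are those of the identity. Right multiplication by $\lambda_i(k,j)$ moves column $i$ to position $j$ and multiplies it by $\zeta^k$. It keeps the other columns in order and rescales at most the first of them. The corresponding word of $\Lambda_i'$ does the same, but rescales no other column.

The cosets $W_{i-1}w$ in $W_i$ are classified by the $i$-th row of $w$, so $\Lambda_i$ is a set of coset representatives. As $\Lambda_1$ lists $W_1$, the normal forms represent each element of $W$ exactly once.

We show that a normal form minimizes separately the number of letters other than $z$ and the number of letters $z$.

**Letters other than $z$.** Give each pair of entries of $w$ a weight:

* $1$ if the lower entry is to the left of the upper one;
* $0$ if the lower entry is to the right and equals $1$;
* $2$ if the lower entry is to the right and differs from $1$.

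Let $\nu(w)$ be the total weight. The values of upper entries play no role, so $\nu(zw)=\nu(w)$. Left multiplication by $s_j$ exchanges two adjacent rows, and left multiplication by $t_k$ exchanges and rescales the top two rows. In either case only the pair in those two rows changes weight, and it changes by $\pm1$. Since $\nu(1)=0$, every word for $w$ has at least $\nu(w)$ letters other than $z$.

Now let $w=w'\lambda_i(k,j)$ with $w'\in W_{i-1}$. The pairs within the first $i-1$ rows have the same weights in $w$ as in $w'$, because the only entry that may be rescaled is the leftmost one in these rows. The entry $\zeta^k$ in row $i$ of $w$ has $i-j$ entries above it to the right and $j-1$ above it to the left. Hence
$$\nu(w)-\nu(w')=\begin{cases}i-j,&k=0,\\ (i-j)+2(j-1),&k\ne0.\end{cases}$$
This is the length of $\lambda_i(k,j)$. So the normal form of $w$ has exactly $\nu(w)$ letters other than $z$.

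**Letters $z$.** The product of the entries of $w$ determines the number of letters $z$ modulo $d$. A word of $\Lambda$ has fewer than $d$ of them, so it has the minimum number.

For $\Lambda'$, write the entries of $w$ as $\zeta^{k_1},\dots,\zeta^{k_n}$ with $0\le k_i<d$. The normal form has $\sum k_i$ letters $z$. Every word in $z,s_2,\dots,s_n$ for $w$ has at least that many, because the $s_j$ only move entries and $z$ multiplies a single entry by $\zeta$.

This proves statement 2 and its analogue for $\Lambda'$.

## 4. Linear independence

We deform the regular representation of $G(m,1,n)$. The underlying space is modelled on the Ariki–Koike basis [AK]. The operators $T_i$ below are the Bernstein–Lusztig operators of the affine Hecke algebra [Lu]. Lemma 3 is therefore standard, and its proof is included for completeness.

By base change, we may assume that $R$ is the domain $\mathbb Z[a,q^{\pm1},b_1,\dots,b_{d-1},b_d^{\pm1}]$, with indeterminate parameters.

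Let $N$ be the algebra with generators $\tau_2,\dots,\tau_n$ and the type A Hecke relations. It is free over $R$ with the standard basis $(\tau_w)_{w\in S_n}$ [GP, §4.4]. Let $P=R[x_1,\dots,x_n]$, and let $\sigma_i$ exchange $x_{i-1}$ and $x_i$. On $P\otimes N$ define
$$T_i(g\otimes v)=\sigma_ig\otimes\tau_iv+ax_i\,\frac{g-\sigma_ig}{x_i-x_{i-1}}\otimes v\qquad(2\le i\le n). \tag{3}$$
The operator $T_i$ acts as $\tau_i$ on $1\otimes N$ and commutes with $\sigma_i$-invariant polynomials. Substitution in (3) gives
$$T_ix_{i-1}=x_i(T_i-a),\qquad x_{i-1}T_i=(T_i-a)x_i. \tag{4}$$

**Lemma 3.** *The operators $T_2,\dots,T_n$ satisfy the type A Hecke relations.*

*Proof.* Non-adjacent operators commute by (3). For the other relations, note that an operator $D$ is zero if it kills $1\otimes N$ and $Dx_j\in PD$ for all $j$.

Take $D=T_i(T_i-a)-q$. By (4) it commutes with $x_{i-1}$. It also commutes with $x_{i-1}+x_i$ and with the remaining variables. So $D=0$.

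Next take $D=STS-TST$, where $S=T_i$ and $T=T_{i+1}$. By (4) and the quadratic relations,
$$Dx_{i-1}=x_{i+1}\bigl(S(T-a)(S-a)-(T-a)(S-a)T\bigr)=x_{i+1}D .$$
The same calculation with all products reversed gives $x_{i-1}D=Dx_{i+1}$. Also $D$ commutes with $x_{i-1}+x_i+x_{i+1}$ and with the remaining variables. So $D=0$. ∎

Let $E\subset P\otimes N$ consist of the elements of degree less than $m$ in each variable. It is free on the elements $x^\alpha\otimes\tau_w$ with $0\le\alpha_i<m$. Each $T_i$ preserves $E$, because on $E$ the fraction in (3) has degree at most $m-2$ in each of $x_{i-1}$ and $x_i$.

Put $F(X)=f(X^e)$, a monic polynomial of degree $m$. Let $Z$ act on $E$ by multiplying by $x_1$ and taking the remainder modulo $F(x_1)$. Then $F(Z)=0$, so $Z$ is invertible. It commutes with $T_3,\dots,T_n$, which do not involve $x_1$.

**Lemma 4.** *The operator $Y=T_2ZT_2$ commutes with $Z$.*

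*Proof.* Write $T,x,y$ for $T_2,x_1,x_2$. Let $u=y^jv$, where $0\le j<m$ and $v\in E$ involves neither $x$ nor $y$. Let $h\in R[X]$ have degree less than $m$. Put $\varepsilon=1$ if $j=m-1$, and $\varepsilon=0$ otherwise.

By (3), the coefficient of $x^{m-1}$ in $T(h(x)u)$ is $\varepsilon h(y)\tau_2v$. Therefore
$$ZT(h(x)u)=xT(h(x)u)-\varepsilon\,h(y)F(x)\tau_2v .$$
By (4) and Lemma 3 we have $TxT=qy$, so
$$Y(h(x)u)=qy\,h(x)u-\varepsilon\,T\bigl(h(y)F(x)\tau_2v\bigr). \tag{5}$$
Since $Ty=xT+ay$, the operator $Th(y)-h(x)T$ is multiplication by a polynomial. Comparing (5) with its case $h=1$ now gives
$$Y(h(x)u)\equiv h(x)\,Yu\pmod{F(x)} .$$
This says that $Yh(Z)u=h(Z)Yu$. As $F(Z)=0$, the same holds for $h$ of any degree. Thus $YZ$ and $ZY$ agree on the vectors $h(Z)u$, and these span $E$. ∎

We now make the standard substitution (compare [Ar, CLL])
$$z\mapsto Z^e,\qquad t_k\mapsto Z^{-k}T_2Z^k,\qquad s_j\mapsto T_j .$$
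Relation (R1) follows from Lemma 3 by conjugating by $Z^k$. Relation (R2) holds because $t_kt_{k-1}$ maps to $Z^{-k}YZ^{k-1}=Z^{-1}Y$. Relation (R3) is immediate. So $E$ is an $H$-module.

Specialize $R\to\mathbb Z$ so that $a=0$, $q=1$ and $f=X^d-1$. Identify $x^\alpha\otimes\tau_w$ with $\operatorname{diag}(\zeta^{\alpha_1},\dots,\zeta^{\alpha_n})\,w$. Then $E$ becomes the group ring of $G(m,1,n)$, and $Z$ and $T_j$ become left multiplication by $\theta$ and $s_j$.

For $\lambda\in\Lambda$, the vector $\lambda\cdot(1\otimes1)$ thus specializes to the group element represented by $\lambda$. These elements are distinct by §3. Hence the coordinate matrix of these vectors has a nonzero minor of size $|\Lambda|$. Since $R$ is a domain, $\Lambda$ is linearly independent. The same argument applies to $\Lambda'$, and the theorem is proved. ∎

## 5. A remark on unequal parameters

For $n=2$ and $e$ even, the reflections $t_k$ form two conjugacy classes. Keeping Neaime's normalization $q=b_d=1$, one may then impose $t_k^2=a_kt_k+1$, where the indeterminate $a_k$ depends only on the parity of $k$. This case is excluded from his main theorems, and he records it for $d=1$ in [N2, Remark 5.5].

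Section 2 applies unchanged, with (2) replaced by
$$t_kt_l=t_{k-1}t_{l-1}+a_kt_l-a_{l-1}t_{k-1}.$$
So $\Lambda$ spans. It is then a basis by [Ma, Proposition 2.3(i)], which states that the normalized generic Hecke algebra of $W$ is free of rank $|W|$ if it is spanned by $|W|$ elements. This criterion goes back to [BMR, Theorem 4.24], and we use it only in this remark.
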